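\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conv}[theorem]{Convention}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Rank functions on rings realize all Choquet simplices of weight at
most $\aleph_1$ but miss one of weight $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The pseudo-rank functions on a von Neumann regular ring form a compact convex
set, and when this set is not empty it is a Choquet simplex (see
\cite[Chapter 17]{vNRR}). In \cite{G77}, Goodearl proved a converse: every
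metrizable Choquet simplex is affinely homeomorphic to the space of pseudo-rank
functions on some regular ring. This left open whether every Choquet simplex
arises in this way.

The pseudo-rank functions on $R$ can be identified with the states on $K_0(R)$
(\cite[Proposition 17.12]{vNRR}), so one approach is to realize ordered groups.
In \cite{GH}, Goodearl and Handelman showed that every dimension group with
order-unit of cardinality at most $\aleph_1$ is $K_0$ of a regular ring. This
takes care of the simplices of weight at most $\aleph_1$. In \cite{W98},
Wehrung constructed a dimension group of cardinality $\aleph_2$ which is not
$K_0$ of any regular ring. His theorem does not decide the question about
simplices. A simplex is the state space of many different groups, and to
realize it only one of them has to come from a ring.

The question can be asked for rings which are not regular. The appropriate
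notion goes back to Malcolmson (\cite{Mal}) and Schofield (\cite{Sch}).

\begin{defn} \label{sylvester} \rm
A {\em Sylvester rank function} on a ring $R$ assigns a real number
$\dim M \geq 0$ to each isomorphism class of finitely presented right
$R$-modules $M$, in such a way that
\begin{enumerate}
\item $\dim R = 1$ and $\dim (M \oplus N) = \dim M + \dim N$, and
\item if $M_1 \to M_2 \to M_3 \to 0$ is exact then
\[ \dim M_3 \leq \dim M_2 \leq \dim M_1 + \dim M_3 . \]
\end{enumerate}
$\PP(R)$ is the compact convex set of these functions, with the topology of
pointwise convergence.
\end{defn}

Over a regular ring, finitely presented modules are projective and the image of
a map between them is a direct summand. The second condition then follows from
the first, and $\PP(R)$ is the state space of $K_0(R)$, that is, the space of
pseudo-rank functions. A general ring gives much more freedom. Its rank
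functions need not be determined by idempotents, and it is idempotents which
supply the refinement property used in \cite{W98}.

We construct here, in ZFC, a Choquet simplex $\Omega$ of weight $\aleph_2$
which is not affinely homeomorphic to $\PP(R)$ for any ring $R$. Indeed there
is no continuous affine injection of $\Omega$ into any $\PP(R)$. So the
question left by Goodearl's theorem has a negative answer, the weight of the
counterexample is the least possible, and giving up regularity does not help.
The obstruction belongs to lattice theory: $\Omega$ does not embed in the space
of valuations on any bounded lattice. We also obtain a {\em simple} dimension
group of cardinality $\aleph_2$ which is not $K_0$ of a regular ring, and whose
positive cone is not the dimension monoid of a bounded lattice. The known
obstructions for arbitrary lattices, due to Wehrung (\cite{W07}) and
R\r{u}\v{z}i\v{c}ka (\cite{Ruz}), concern congruences and so give no
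information when the dimension monoid is simple.

Several of the ingredients are borrowed. Adjoining interpolants freely, and then
using Kuratowski's free set theorem (\cite{Kur}) against a triangle inequality,
is Wehrung's method in \cite{W98}. Compatible systems of partial solutions,
indexed by the proper subsets of a finite set, are used by Hart and Shelah in
\cite{HS}; lemma \ref{three} glues such a system. The step which makes the
method work for all lattices is to average chains repeatedly and to show that
each averaging lowers a second moment by a fixed amount. The sum of two
filtrations which we use for this is familiar from Harder--Narasimhan theory
(see \cite{Cornut}), and the averaging is modelled on the inductive means of
Sturm (\cite{Sturm}). What we need about it is proved in section 3.

Rings have a unit and lattices have a least element $0$ and a greatest element
$1$. For a compact convex set $K$, $\Aff(K)$ is the space of continuous affine
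real functions on $K$, with the supremum norm. An ordered group has
{\em interpolation} if whenever $a,a' \leq b,b'$ there is $c$ with
$a,a' \leq c \leq b,b'$. A {\em dimension group} is a directed, unperforated
ordered abelian group with interpolation. It is {\em simple} if it is non-zero
and every non-zero positive element is an order-unit. A {\em state} on an
ordered group with order-unit is a positive homomorphism to $\RR$ which sends
the unit to $1$. $[A]^2$ is the set of two-element subsets of $A$.

\section{The Example}

Here is the idea of the construction. We start with the cube $[0,1]^I$. It is
not a simplex, because its affine functions do not have interpolation. We repair
this by adding a new coordinate for every instance of interpolation, and we do
so $\omega$ times. Each new coordinate is constrained only by four inequalities,
and it depends on only finitely many elements of $I$.

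Because nothing else is imposed, partial information about a point can always be
glued together. For instance, there is a point at which three of the original
coordinates look, two at a time, like fair coins: the first always agrees with
the second, the second always agrees with the third, and the first never agrees
with the third. Three actual random variables cannot behave in this way. In
section 3 we turn this observation into an obstruction for valuations.

\begin{conv}
$I$ is a fixed set of cardinality $\aleph_2$.
\end{conv}

\begin{defn} \rm
We define, by induction on $n < \omega$, a set $\Gamma_n$ of symbols and a set
$\Omega_n \subseteq \RR^{\Gamma_n}$. Every symbol comes with a {\em constraint}
on a real-valued function $s$, and $\Omega_n$ is the set of all
$s \in \RR^{\Gamma_n}$ which satisfy the constraints of all symbols in
$\Gamma_n$.
\begin{enumerate}
\item $\Gamma_0 = \{ x_\xi : \xi \in I \}$, and the constraint of $x_\xi$ is
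$0 \leq s(x_\xi) \leq 1$.
\item A {\em form} over $\Gamma_n$ is a formal expression
$a = r_0 + r_1t_1 + \cdots + r_mt_m$ with $r_i \in \QQ$ and $t_i \in \Gamma_n$.
We write $s(a)$ for $r_0 + \sum_i r_i s(t_i)$.
\item A quadruple $(a,a',b,b')$ of forms over $\Gamma_n$ is {\em admissible} if
\[ \max(s(a),s(a')) \leq \min(s(b),s(b')) \mbox{ for all } s \in \Omega_n . \]
\item $\Gamma_{n+1}$ consists of $\Gamma_n$ and one new symbol $t$ for each
admissible quadruple $(a,a',b,b')$. The constraint of $t$ is
\[ \max(s(a),s(a')) \leq s(t) \leq \min(s(b),s(b')) . \]
The symbols occurring in $a,a',b,b'$ are the {\em parents} of $t$.
\end{enumerate}
Let $\Gamma = \bigcup_n \Gamma_n$, and let $\Omega$ be the set of all
$s \in \RR^\Gamma$ which satisfy every constraint.
\end{defn}

\begin{defn} \rm
A set $W \subseteq \Gamma$ is {\em closed} if it contains the parents of each of
its members. A {\em solution} for a closed set $W$ is a function $W \to \RR$
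which satisfies the constraints of all symbols in $W$.

The {\em support} of $x_\xi$ is $\{\xi\}$. The support $\supp t$ of any other
symbol $t$ is the union of the supports of its parents. The support of a form is
the union of the supports of the symbols in it. All supports are finite subsets
of $I$.
\end{defn}

\begin{lemma} \label{extend}
Every solution for a closed set extends to a point of $\Omega$.
\end{lemma}

\proof Let $s$ be a solution for $W$. We assign values to the symbols of
$\Gamma_n \setminus W$ by induction on $n$, so that $s$ restricted to $\Gamma_n$
lies in $\Omega_n$. If $x_\xi \notin W$, put $s(x_\xi) = 0$. Suppose that
$\Gamma_n$ has been dealt with and that $t \in \Gamma_{n+1} \setminus \Gamma_n$
belongs to the quadruple $(a,a',b,b')$. If $t \in W$ then so are its parents,
and the constraint of $t$ holds already. If $t \notin W$, put
$s(t) = \max(s(a),s(a'))$. The constraint of $t$ holds because the quadruple is
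admissible. \qed

Let $E$ be the $\QQ$-vector space of functions on $\Omega$ which are defined by
forms.

\begin{lemma} \label{simplex}
$\Omega$ is a Choquet simplex of weight $\aleph_2$, and $E$ is dense in
$\Aff(\Omega)$.
\end{lemma}

\proof The constraints amount to weak linear inequalities, and by induction on
$n$ every coordinate is bounded on $\Omega$. So $\Omega$ is compact and convex.
Since $|\Gamma| = \aleph_2$, its weight is at most $\aleph_2$. By lemma
\ref{extend} it maps onto $[0,1]^I$, so its weight is exactly $\aleph_2$.

On a compact convex subset of a locally convex space, the functions which are a
continuous linear functional plus a constant are dense among the continuous
affine functions (\cite[Corollary I.1.5]{Alf}). In our case these are the forms
with real coefficients. As the coordinates are bounded, rational coefficients
suffice, and $E$ is dense.

Order $E$ pointwise. The constant $1$ is an order-unit. Suppose that
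$a,a',b,b'$ are forms over $\Gamma_n$ and $a,a' \leq b,b'$ on $\Omega$. By lemma
\ref{extend}, $\Omega$ maps onto $\Omega_n$, so the quadruple is admissible and
its symbol is an interpolant. Hence $E$ has interpolation.

Evaluation at a point of $\Omega$ is a state on $E$. Conversely, the values of a
state at the symbols satisfy all constraints, since these are inequalities which
hold in $E$. They therefore define a point of $\Omega$, and the state, being
$\QQ$-linear, is evaluation at that point. So $\Omega$ is affinely homeomorphic
to the state space of $E$. The state space of a non-zero ordered abelian group
with order-unit and interpolation is a Choquet simplex
(\cite[Theorem 10.17]{POAG}). \qed

We will need only a few points of $\Omega$.

\begin{defn} \rm
For a finite set $u \subseteq I$, define $s_u \in \Omega$ as follows. Put
$s_u(x_\xi) = 1$ if $\xi \in u$ and $s_u(x_\xi) = 0$ otherwise. If $t$ is the
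symbol of $(a,a',b,b')$, put $s_u(t) = \max(s_u(a),s_u(a'))$. Finally, let
\[ c_u = \tfrac12 (s_\emptyset + s_u) . \]
\end{defn}

\noindent {\bf Remark:} $s_u$ lies in $\Omega$ by the proof of lemma
\ref{extend}. An induction on $n$ shows that for $t \in \Gamma_n$,
\begin{equation} \label{local}
s_u(t) \mbox{ depends only on } t \mbox{ and } u \cap \supp t .
\end{equation}

\begin{lemma} \label{three}
Suppose $u_0,u_1,u_2$ are pairwise disjoint finite subsets of $I$. Then there is
$s \in \Omega$ such that for every symbol $t$,
\begin{enumerate}
\item $s(t) = c_{u_0 \cup u_1}(t)$ if $\supp t \cap u_2 = \emptyset$,
\item $s(t) = c_{u_1 \cup u_2}(t)$ if $\supp t \cap u_0 = \emptyset$, and
\item $s(t) = \frac12 (s_{u_0}(t) + s_{u_2}(t))$ if
$\supp t \cap u_1 = \emptyset$.
\end{enumerate}
\end{lemma}

\proof The set $W_i = \{ t : \supp t \cap u_i = \emptyset \}$ is closed. Each
clause prescribes a solution for one of the $W_i$, namely the restriction of a
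point of $\Omega$. Suppose $\{i,j,l\} = \{0,1,2\}$ and $t \in W_i \cap W_j$. By
(\ref{local}), both clauses which apply to $t$ give the value $c_{u_l}(t)$. So
the three solutions combine to a function on the closed set
$W_0 \cup W_1 \cup W_2$. This function is a solution, because a symbol in $W_i$
has all its parents in $W_i$. Now apply lemma \ref{extend}. \qed

\section{Realization below $\aleph_2$}

This section shows that there is no example of smaller weight. The result is a
direct consequence of the theorem of Goodearl and Handelman and we do not claim
it as new. The lemma will be used again at the end of the paper.

\begin{lemma} \label{strict}
Suppose $K$ is a Choquet simplex and $D$ is a dense $\QQ$-subspace of $\Aff(K)$
which contains $1$. Order $D$ by taking as positive elements $0$ and the
functions which are strictly positive at every point. Then $D$ is a simple
dimension group, and the state space of $(D,1)$ is affinely homeomorphic to $K$.
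\end{lemma}

\proof $D$ is unperforated. By compactness every strictly positive function is
an order-unit, so $D$ is also directed. Suppose $a,a' \leq b,b'$ in $D$. If one
of $a,a'$ equals one of $b,b'$ then that element is an interpolant. Otherwise
there is $\delta > 0$ such that $a + \delta, a' + \delta \leq b - \delta,
b' - \delta$ pointwise. Since $K$ is a simplex, $\Aff(K)$ has interpolation for
the pointwise order (\cite[Theorem 11.4]{POAG}). Take an interpolant for these
four functions and approximate it to within $\delta/2$ by an element of $D$.

A state $\sigma$ on $D$ satisfies $|\sigma(f)| \leq \|f\|$, so it extends
uniquely to a state on $\Aff(K)$. Evaluation is an affine homeomorphism of $K$
onto the state space of $\Aff(K)$ (\cite[Theorem 7.1]{POAG}), and the last
assertion follows. \qed

\begin{theorem} \label{small}
If $K$ is a Choquet simplex of weight at most $\aleph_1$ then $K$ is affinely
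homeomorphic to $\PP(R)$ for some regular ring $R$.
\end{theorem}

\proof $\Aff(K)$ has a dense $\QQ$-subspace $D$ of cardinality at most
$\aleph_1$ which contains $1$. Order it as in lemma \ref{strict}. By
\cite[Theorem 1.5]{GH}, every dimension group with order-unit of cardinality at
most $\aleph_1$ is isomorphic to $(K_0(R),[R])$ for a locally matricial algebra
$R$. Such an algebra is regular. If we choose $R$ for $(D,1)$ then $\PP(R)$ is
the state space of $(D,1)$, which is $K$. \qed

\section{The Failure of Realization at $\aleph_2$}

We now prove that $\Omega$ embeds in no $\PP(R)$. The first step is to pass from
rings to lattices.

\begin{defn} \rm
A {\em valuation} on a lattice $L$ is an order-preserving map $v : L \to [0,1]$
such that $v(0) = 0$ and
\[ v(a \vee b) + v(a \wedge b) = v(a) + v(b) \mbox{ for all } a,b \in L . \]
We do not require $v(1) = 1$. $V(L)$ is the compact convex set of valuations on
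$L$, with the topology of pointwise convergence.
\end{defn}

The lattice in the next lemma is the lattice of positive primitive formulas in
one variable (see \cite{Prest}), and the valuation is the relative dimension
studied by Li in \cite{Li}.

\begin{lemma} \label{ring}
For every ring $R$ there are a lattice $L$ and a continuous affine injection
$\PP(R) \to V(L)$.
\end{lemma}

\proof Consider the pairs $(M,a)$ where $M$ is a finitely presented right
$R$-module and $a \in M$. Put $(N,b) \leq (M,a)$ if some homomorphism $M \to N$
sends $a$ to $b$. Let $L$ be the partially ordered set obtained from this
preorder. Its greatest element is $(R,1)$ and its least element is $(0,0)$. The
join of $(M,a)$ and $(N,b)$ is $(M \oplus N,(a,b))$. Their meet is the pushout
$P = (M \oplus N)/(a,-b)R$ together with the common image of $a$ and $b$.

Given $\dim \in \PP(R)$, define
\[ v(M,a) = \dim M - \dim (M/aR) . \]
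The exact sequence $R \to M \to M/aR \to 0$ shows that this lies in $[0,1]$, and
clearly $v(0,0) = 0$. If $f : M \to N$ sends $a$ to $b$ then
$x \mapsto (f(x), -x + aR)$ gives an exact sequence
\[ M \to N \oplus M/aR \to N/bR \to 0 . \]
Hence $\dim N + \dim (M/aR) \leq \dim M + \dim (N/bR)$, which says that
$v(N,b) \leq v(M,a)$. So $v$ is well defined on $L$ and preserves order.

Since $(M \oplus N)/(a,b)R \cong P$, the value of $v$ at the join of $(M,a)$ and
$(N,b)$ is $\dim M + \dim N - \dim P$. Its value at their meet is
$\dim P - \dim (M/aR) - \dim (N/bR)$. These add up to $v(M,a) + v(N,b)$, so $v$
is a valuation.

The map $\dim \mapsto v$ is continuous and affine. If $a_1,\ldots,a_n$ generate
$M$ and $M_i = M/(a_1R + \cdots + a_{i-1}R)$, then
$\dim M = \sum_{i=1}^n v(M_i,\bar a_i)$, where $\bar a_i$ is the image of $a_i$.
So the map is injective. \qed

Next we describe how to average two chains in a lattice $L$.

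\begin{defn} \rm
For $N \geq 1$, a {\em flag of length $N$} is a sequence
\[ 1 = F_0 \geq F_1 \geq \cdots \geq F_N \geq F_{N+1} = 0 \]
in $L$. If $F$ and $G$ are flags of length $N$ then $F * G$ is the flag of
length $2N$ given by
\[ (F * G)_r = \bigvee \{ F_i \wedge G_j : 0 \leq i,j \leq N,\ i + j = r \}
\quad \mbox{for } 0 \leq r \leq 2N . \]
We attach to flags the following continuous affine functions on $V(L)$:
\begin{align*}
m_F(v) &= \frac1N \sum_{i=1}^N v(F_i), \qquad
q_F(v) = \frac1{N^2} \sum_{i=1}^N (2i-1)\, v(F_i), \\
d_{F,G}(v) &= \frac1N \sum_{i=1}^N
\bigl( v(F_i) + v(G_i) - 2v(F_i \wedge G_i) \bigr) .
\end{align*}
\end{defn}

One should think of a flag as a random variable with values in $[0,1]$, of $m_F$
as its mean and of $q_F$ as its second moment. Note that $0 \leq q_F \leq 1$.
Any two flags have a joint distribution, although three flags in general do not.

\begin{lemma} \label{flags}
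If $F,G,H$ are flags of the same length then, at every point of $V(L)$,
\begin{enumerate}
\item $d_{F,H} \leq d_{F,G} + d_{G,H}$,
\item $|m_F - m_G| \leq d_{F,G}$,
\item $m_{F*G} = \frac12 (m_F + m_G)$, and
\item $q_{F*G} \leq \frac12 (q_F + q_G) - \frac14 d_{F,G}^{\,2}$.
\end{enumerate}
\end{lemma}

\proof Fix $v \in V(L)$ and let $N$ be the common length. For any
$a,b,c \in L$,
\[ v(a \wedge b) + v(b \wedge c)
= v\bigl((a \wedge b) \vee (b \wedge c)\bigr) + v(a \wedge b \wedge c)
\leq v(b) + v(a \wedge c) . \]
Applying this to $F_i,G_i,H_i$ and summing over $i$ gives 1.

For $0 \leq i,j \leq N$ put
\[ \mu(i,j) = v(F_i \wedge G_j) - v(F_{i+1} \wedge G_j)
- v(F_i \wedge G_{j+1}) + v(F_{i+1} \wedge G_{j+1}) . \]
This equals
$v(F_i \wedge G_j) - v\bigl((F_{i+1} \wedge G_j) \vee (F_i \wedge G_{j+1})\bigr)$,
so it is non-negative. Regard $\mu$ as a measure on $\{0,\ldots,N\}^2$ and let
$Q_{ij}$ be the set of all $(i',j')$ in this square with $i' \geq i$ and
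$j' \geq j$. The sum defining $\mu(Q_{ij})$ telescopes, and
\begin{equation} \label{quadrant}
\mu(Q_{ij}) = v(F_i \wedge G_j) .
\end{equation}
In particular the total mass is $v(1) \leq 1$.

We check that for $0 \leq r \leq 2N$,
\begin{equation} \label{stair}
v\bigl((F*G)_r\bigr) = \mu \{ (i,j) : i + j \geq r \} .
\end{equation}
Let $h$ and $i$ range from $\max(0,r-N)$ to $\min(N,r)$, and put
\[ w_i = \bigvee_{h \leq i} (F_h \wedge G_{r-h}), \qquad
T_i = \bigcup_{h \leq i} Q_{h,r-h} . \]
We show by induction on $i$ that $v(w_i) = \mu(T_i)$. The first case is
(\ref{quadrant}). Since $F_i \wedge G_{r-i} \leq w_i \leq G_{r-i}$, we have
\[ w_i \wedge (F_{i+1} \wedge G_{r-i-1}) = F_{i+1} \wedge G_{r-i} , \]
and in the same way $T_i \cap Q_{i+1,r-i-1} = Q_{i+1,r-i}$. The induction step
now follows from (\ref{quadrant}), the valuation identity for $v$ and
inclusion--exclusion for $\mu$. The last case of the induction is (\ref{stair}).

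Let $X(i,j) = i/N$ and $Y(i,j) = j/N$. By (\ref{quadrant}),
\[ m_F(v) = \int X \, d\mu, \qquad q_F(v) = \int X^2 \, d\mu, \qquad
d_{F,G}(v) = \int |X - Y| \, d\mu , \]
and the first two formulas hold for $G$ with $Y$ in place of $X$. By
(\ref{stair}) they hold for $F * G$ with $(X+Y)/2$ in place of $X$. This gives 2
and 3. For 4, integrate the identity
\[ \Bigl( \frac{X+Y}2 \Bigr)^2 = \frac{X^2 + Y^2}2 - \frac{(X-Y)^2}4 \]
and note that $\bigl( \int |X-Y| \, d\mu \bigr)^2 \leq \int (X-Y)^2 \, d\mu$,
because the total mass is at most $1$. \qed

The cardinal $\aleph_2$ enters through the following case of Kuratowski's
theorem.

\begin{lemma} \label{free}
Suppose $|A| = \aleph_2$ and $\Phi$ assigns a finite subset of $A$ to each
member of $[A]^2$. Then there are three distinct elements of $A$, none of which
belongs to the set assigned to the other two.
\end{lemma}

\proof Choose $A_0 \subseteq A_1 \subseteq A$ with $|A_0| = \aleph_0$ and
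$|A_1| = \aleph_1$. Choose $\gamma_2 \in A \setminus A_1$ outside $\Phi(e)$ for
all $e \in [A_1]^2$. Then choose $\gamma_1 \in A_1 \setminus A_0$ outside
$\Phi(\{\alpha,\gamma_2\})$ for all $\alpha \in A_0$. Finally choose
$\gamma_0 \in A_0$ outside $\Phi(\{\gamma_1,\gamma_2\})$. \qed

\begin{theorem} \label{main}
Let $L$ be a lattice and let $\varphi : \Omega \to V(L)$ be continuous and
affine. Then $\varphi(s_{\{\xi\}}) = \varphi(s_\emptyset)$ for all but at most
$\aleph_1$ elements $\xi$ of $I$. In particular, $\varphi$ is not injective.
\end{theorem}

\proof Suppose not. Then for $\aleph_2$ elements $\xi$ there is $z_\xi \in L$ at
which $\varphi(s_{\{\xi\}})$ and $\varphi(s_\emptyset)$ differ. As $\aleph_2$
has uncountable cofinality, there are $\beta \in (0,\frac12]$ and
$\varepsilon \in \{1,-1\}$ such that
\begin{equation} \label{start}
\varepsilon \bigl( \varphi(s_{\{\xi\}})(z_\xi)
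- \varphi(s_\emptyset)(z_\xi) \bigr) \geq 2\beta
\end{equation}
for $\aleph_2$ of them. Fix an integer $k > 128/\beta^2$ and put
$\eta = \beta/(2k)$. Then $\eta \leq \beta^2/128$ and $8\eta \leq \beta/2$.

By composing with $\varphi$, we regard $m_F$, $q_F$ and $d_{F,G}$ as elements of
$\Aff(\Omega)$. For $n \leq k$, call $(F,u)$ an {\em $n$-witness} if $F$ is a
flag of length $2^n$, $u$ is a finite subset of $I$, and
\begin{align}
\varepsilon \bigl( m_F(s_u) - m_F(s_\emptyset) \bigr)
&\geq 2\beta - 2n\eta , \label{gap} \\
q_F(c_u) &\leq 1 - n\beta^2/128 . \label{energy}
\end{align}
The right side of (\ref{gap}) is always at least $\beta$. There is no
$k$-witness, since $q_F \geq 0$. So the following claim gives a contradiction.

\begin{claim}
For each $n \leq k$ there is a family $(F^\alpha,u_\alpha)$,
$\alpha < \omega_2$, of $n$-witnesses in which the sets $u_\alpha$ are pairwise
disjoint.
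\end{claim}

\proof For $n = 0$, take the flags $1 \geq z_\xi \geq 0$ and the sets $\{\xi\}$,
for those $\xi$ which satisfy (\ref{start}).

Suppose we have such a family for some $n < k$. We will show that every
$A \subseteq \omega_2$ of cardinality $\aleph_2$ contains distinct
$\alpha,\alpha'$ for which $(F^\alpha * F^{\alpha'}, u_\alpha \cup u_{\alpha'})$
is an $(n+1)$-witness. This is enough, for we can then choose $\aleph_2$
disjoint pairs of this kind by transfinite recursion.

Write $m_\alpha$, $q_\alpha$ and $d_{\alpha\alpha'}$ for the functions attached
to the flags $F^\alpha$. Say that a finite set $y \subseteq I$ {\em controls}
$f \in \Aff(\Omega)$ if $f$ is within $\eta$ of a function defined by a form
with support contained in $y$. In that case the values of $f$ at two points of
$\Omega$ differ by at most $2\eta$ whenever the points agree on all symbols with
support contained in $y$. By lemma \ref{simplex}, every $f$ is controlled by some
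finite set. For each $\{\alpha,\alpha'\} \in [A]^2$ choose a finite set
$y_{\alpha\alpha'}$ which controls all of $m_\alpha$, $m_{\alpha'}$, $q_\alpha$,
$q_{\alpha'}$ and $d_{\alpha\alpha'}$. Put
\[ \Phi(\{\alpha,\alpha'\}) =
\{ \gamma \in A : u_\gamma \cap y_{\alpha\alpha'} \neq \emptyset \} . \]
This set is finite because the $u_\gamma$ are disjoint. Take three indices as in
lemma \ref{free} and rename them $0,1,2$. Whenever $\{i,j,l\} = \{0,1,2\}$, the
set $y_{il}$ is disjoint from $u_j$. By (\ref{local}) it follows that for
$i \neq j$ and every finite $u \subseteq I$,
\begin{equation} \label{ignore}
|m_i(s_{u \cup u_j}) - m_i(s_u)| \leq 2\eta, \qquad
|q_i(s_{u \cup u_j}) - q_i(s_u)| \leq 2\eta .
\end{equation}

We first show that the flags $F^0$ and $F^2$ are far apart at the point
$p = \frac12 (s_{u_0} + s_{u_2})$. By part 2 of lemma \ref{flags} and
(\ref{ignore}),
\begin{align*}
d_{02}(s_{u_0}) &\geq
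\varepsilon \bigl( m_0(s_{u_0}) - m_2(s_\emptyset) \bigr) - 2\eta , \\
d_{02}(s_{u_2}) &\geq
\varepsilon \bigl( m_2(s_{u_2}) - m_0(s_\emptyset) \bigr) - 2\eta .
\end{align*}
Add these inequalities and use (\ref{gap}) for the witnesses $0$ and $2$. Since
$d_{02}$ is affine, we get $d_{02}(p) \geq \beta - 2\eta$.

Now let $s$ be the point given by lemma \ref{three} for $u_0,u_1,u_2$. It agrees
with $c_{u_0 \cup u_1}$ on the symbols supported in $y_{01}$, with
$c_{u_1 \cup u_2}$ on those supported in $y_{12}$, and with $p$ on those
supported in $y_{02}$. Using part 1 of lemma \ref{flags} at $s$, we obtain
\begin{align*}
d_{01}(c_{u_0 \cup u_1}) + d_{12}(c_{u_1 \cup u_2})
&\geq d_{01}(s) + d_{12}(s) - 4\eta \\
&\geq d_{02}(s) - 4\eta \\
&\geq d_{02}(p) - 6\eta \ \geq\ \beta - 8\eta \ \geq\ \beta/2 .
\end{align*}
So one of the two terms on the left is at least $\beta/4$. By symmetry we may
assume that it is the first. Put $F = F^0 * F^1$ and $u = u_0 \cup u_1$, so that
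$d_{01}(c_u) \geq \beta/4$.

For $i = 0,1$, the inequalities (\ref{gap}), (\ref{energy}) and (\ref{ignore})
give
\begin{align*}
\varepsilon \bigl( m_i(s_u) - m_i(s_\emptyset) \bigr)
&\geq 2\beta - 2(n+1)\eta , \\
q_i(c_u) &\leq q_i(c_{u_i}) + \eta \ \leq\ 1 - n\beta^2/128 + \eta .
\end{align*}
By part 3 of lemma \ref{flags}, the first of these inequalities holds for $m_F$
as well. By part 4, applied at $c_u$,
\[ q_F(c_u) \leq 1 - \frac{n\beta^2}{128} + \eta - \frac{\beta^2}{64}
\leq 1 - \frac{(n+1)\beta^2}{128} . \]
Hence $(F,u)$ is an $(n+1)$-witness. This proves the claim, and with it the
first assertion of the theorem. The second follows because
$s_{\{\xi\}} \neq s_\emptyset$ for every $\xi$. \qed

For the last corollary, recall from \cite{Wdim} that the {\em dimension monoid}
of a lattice is the commutative monoid with generators $\Delta(a,b)$ for
$a \leq b$, and relations $\Delta(a,a) = 0$,
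$\Delta(a,c) = \Delta(a,b) + \Delta(b,c)$ for $a \leq b \leq c$, and
$\Delta(a \wedge b,a) = \Delta(b,a \vee b)$.

\begin{cor}
\begin{enumerate}
\item There is no continuous affine injection of $\Omega$ into $\PP(R)$ for any
ring $R$. In particular, $\Omega$ is not the space of pseudo-rank functions on a
regular ring.
\item $\aleph_2$ is the least weight of a Choquet simplex which is not of the
form $\PP(R)$, whether $R$ ranges over regular rings or over all rings.
\item There is a simple dimension group $D$ of cardinality $\aleph_2$ which is
not isomorphic, as an ordered group, to $K_0(R)$ for any regular ring $R$, and
whose positive cone is not the dimension monoid of any bounded lattice.
\end{enumerate}
\end{cor}

\proof 1. Combine lemma \ref{ring} and theorem \ref{main}.

2. This follows from 1, lemma \ref{simplex} and theorem \ref{small}.

3. Let $D$ be $E$ with the order of lemma \ref{strict}. It is a simple dimension
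group of cardinality $\aleph_2$. There cannot be a lattice $L$ and an
order-preserving map $\delta : L \to D$ such that $\delta(0) = 0$,
\[ \delta(a \vee b) + \delta(a \wedge b) = \delta(a) + \delta(b)
\mbox{ for all } a,b \in L, \]
and the range of $\delta$ generates $D$. For if there were, we could choose
$C > \|\delta(1)\|$ and put $\varphi(s)(a) = \delta(a)(s)/C$. This defines a
continuous affine map $\varphi : \Omega \to V(L)$. It is injective because $D$
separates the points of $\Omega$, and this contradicts theorem \ref{main}.

If the positive cone of $D$ were the dimension monoid of $L$ then
$\delta(a) = \Delta(0,a)$ would be such a map. If $D$ were $K_0(R)$ with $R$
regular, let $L$ be the lattice of principal right ideals of $R$ and let
$\delta(J) = [J]$. Inclusions between members of $L$ split,
$J \oplus J' \cong (J + J') \oplus (J \cap J')$, and every finitely generated
projective $R$-module is a direct sum of principal right ideals
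(\cite[Chapter 2]{vNRR}). So again $\delta$ would be such a map. \qed

\end{document}
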